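# MEREL'S CONJECTURE ON JACOBIANS OF MODULAR CURVES BY DESCENT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Chen's theorem, conjectured by Merel, that explicit correspondences realise the relation between the jacobians of the Borel and Cartan-normaliser quotients of $X(p)$. The proof is a descent in the projective plane over $\mathbb{F}_p$, and computes no character, eigenvalue or determinant.

## 1. INTRODUCTION

Fix an odd prime $p$ and put $G=\mathrm{GL}_2(\mathbb{F}_p)$. The modular curve $X=X(p)$ is smooth, projective and irreducible over $\mathbb{Q}$, and $G$ acts on it over $\mathbb{Q}$. It is not geometrically connected, and by a jacobian we always mean $\mathrm{Pic}^0$. The group $G$ acts on the jacobian $J$ of $X$ by push-forward. To a subgroup $H$ we attach the quotient map $\pi_H:X\to X_H$, the jacobian $J_H$ of $X_H$, the pull-back $\pi_H^*:J_H\to J$, the push-forward $\pi_{H*}:J\to J_H$, and the idempotent $\mathrm{pr}_H=\frac1{|H|}\sum_{h\in H}h$.

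Choose a non-square $\lambda\in\mathbb{F}_p$. For the action of $G$ on $\mathbb{P}^1(\mathbb{F}_{p^2})$, let $B$ be the stabiliser of $\infty$, let $N$ be that of $\{\infty,0\}$, and let $N'$ be that of $\{\sqrt\lambda,-\sqrt\lambda\}$. The following relation was obtained in [2] from the trace formula and in [6] from the character table of $G$.

**Theorem 1** (Chen, Edixhoven). *The abelian varieties $J_{N'}\times J_B$ and $J_N\times J_G$ are isogenous over $\mathbb{Q}$.*

Merel [5] [8] predicted which correspondences give this relation, and Chen [3, Theorem 2] proved the prediction. As in [3], call a sequence of abelian varieties *almost-exact* if it is a complex in which each kernel is finite modulo the preceding image. Put $\omega=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in N$.

**Theorem 2** (Merel's conjecture, proved by Chen). *The sequence of abelian varieties over $\mathbb{Q}$*

$$0\longrightarrow J_G\xrightarrow{\phi_{GB}}J_B\xrightarrow{\phi_{BN}}J_N\xrightarrow{\phi_{NN'}}J_{N'}\longrightarrow0\tag{1}$$

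*is almost-exact, where*

$$\begin{aligned}
\phi_{GB}&=\pi_{B*}\circ\pi_G^*,\\
\phi_{BN}&=\pi_{N*}\circ|G|\,(1-\mathrm{pr}_G)(1+\omega)\circ\pi_B^*,\\
\phi_{NN'}&=\left[\tfrac{p+1}{2}\right]\circ\pi_{N'*}\circ\pi_N^*.
\end{aligned}$$

(The two subscripts in the formula for $\phi_{GB}$ are interchanged in the statement in [3]. The map above is the one in the proof of [3, Lemma 6.5].)

This paper gives a new proof of Theorem 2. The difficulty lies in showing that a certain incidence matrix between $G/N$ and $G/N'$ has full rank. Chen [3] decomposes the permutation modules into irreducibles, derives relations in a double coset algebra, expresses the eigenvalues through character sums, and concludes from the ramification of cyclotomic fields. Rebolledo and Wuthrich [9] recast the maps and the proof in terms of their moduli interpretation by necklaces.

The most elementary earlier proof known to us is due to Birch and Zagier, and is presented by Chen and Salari Sharif [4]. It writes a maximal minor in coordinates as a block matrix, passes to $\mathbb{Q}(\zeta_p)$, and reduces at the prime above $p$ to obtain a circulant matrix. The eigenvalues of that matrix are then evaluated modulo a prime of a second cyclotomic field. The same incidence matrix also occurs in finite geometry. Wu [10, Theorem 1.3(iv)] determined its rank modulo $p$, using a rank formula and a Nullstellensatz of Blokhuis and Moorhouse [1].

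Our method is as follows. The sets $G/B$, $G/N$, $G/N'$ together form a projective plane, and the incidence matrix is one block of the operator $R$ which sums a function along lines. A failure of full rank would give a non-zero lattice of functions, stable under $R$, on which $R^2=p$. On that lattice $R$ is divisible by $p$, because a plane curve of degree $p-1$ cannot contain $p+1$ lines. Hence $R^2$ is divisible by $p^2$, a contradiction.

Apart from basic properties of jacobians and Maschke's theorem, everything used is proved below.

## 2. ACKNOWLEDGEMENTS

Several ingredients come from earlier work. The passage from jacobians to permutation modules follows Kani and Rosen [7], Edixhoven [6] and Chen [3]. The geometry of a conic used in Section 4 is classical, and the partition in Lemma 4.1 is the pairing of antipodal pearls in [9]. Identity (4) is the standard one for a finite projective plane. Chen's relations [3, Propositions 8.6 and 8.7] together amount to one block of it, and the idea of exploiting such a relation is his.

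Reduction modulo $p$ was brought to this problem by Birch and Zagier [4]. Writing line sums modulo $p$ as polynomials of degree $p-1$ is a standard device of coding theory, and is applied to conics in [1] and [10]. What we believe to be new is the descent in Proposition 5.1, which replaces the eigenvalue and rank computations of these works.

## 3. REDUCTION TO FUNCTIONS ON COSETS

In this section, we turn Theorem 2 into a statement about averages of functions on finite sets. For a $\mathbb{Q}[G]$-module $V$, consider the sequence

$$0\longrightarrow V^G\longrightarrow V^B\xrightarrow{\ \alpha\ }V^N\xrightarrow{\ \beta\ }V^{N'}\longrightarrow0,\tag{2}$$

where $V^G\to V^B$ is the inclusion, $\alpha=\mathrm{pr}_N-\mathrm{pr}_G$ and $\beta=\mathrm{pr}_{N'}$.

**Lemma 3.1.** *If (2) is exact for the regular representation, then Theorem 2 holds.*

*Proof.* Exactness of (2) passes to direct sums and direct summands. By Maschke's theorem, it therefore holds for every finite-dimensional $V$. Take $V=\mathrm{Lie}(J)$.

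The map $\pi_H$ is a Galois covering whose group is the image of $H$ in $\mathrm{Aut}(X)$. If $d_H$ is its degree, then on Lie algebras

$$\pi_{H*}\pi_H^*=d_H,\qquad \pi_H^*\pi_{H*}=d_H\,\mathrm{pr}_H.$$

So $\pi_H^*$ identifies $\mathrm{Lie}(J_H)$ with $V^H$, and $\pi_{H*}$ becomes $d_H\,\mathrm{pr}_H$. Since $\omega\in N$, we have $\mathrm{pr}_N(1-\mathrm{pr}_G)(1+\omega)=2\alpha$. Thus the differentials of the maps in (1) are non-zero multiples of the maps in (2).

In characteristic zero, a homomorphism of abelian varieties with zero differential is zero, and $\mathrm{Lie}$ commutes with kernels and images. Hence (1) is a complex in which each kernel has the same dimension as the preceding image. $\square$

From now on, $V$ is the regular representation, realised as the functions $F:G\to\mathbb{Q}$ with $(kF)(g)=F(gk)$. Then $V^H$ is the space of functions on $G/H$. For $F\in V^H$ and a subgroup $K$,

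$$(\mathrm{pr}_KF)(gK)=\text{the mean of }F\text{ on }g\mathcal{O},\tag{3}$$

where $\mathcal{O}\subset G/H$ is the $K$-orbit of the base point $H$.

## 4. THE PLANE OF BINARY QUADRATIC FORMS

In this section, we place the three coset spaces in one projective plane and describe $\alpha$ and $\beta$ there.

Let $\Pi$ be the projective plane of non-zero forms $u=ax^2+bxy+cy^2$ over $\mathbb{F}_p$, taken up to scalars. We identify a point of $\Pi$ with its unordered pair of roots in $\mathbb{P}^1(\mathbb{F}_{p^2})$. The group $G$ acts by $u\mapsto u\circ g^{-1}$, that is, by moving the roots. There are three orbits: the roots are equal, or distinct and $\mathbb{F}_p$-rational, or conjugate and not $\mathbb{F}_p$-rational. Taking $y^2$, $xy$ and $x^2-\lambda y^2$ as base points, we obtain

$$\Pi=G/B\ \sqcup\ G/N\ \sqcup\ G/N',$$

and the three parts have $p+1$, $\frac{p(p+1)}2$ and $\frac{p(p-1)}2$ elements.

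The discriminant $b^2-4ac$ comes from the non-degenerate symmetric bilinear form

$$\langle u,u'\rangle=bb'-2ac'-2a'c,$$

which $G$ preserves up to scalars. So each $u\in\Pi$ has an orthogonal line $u^\perp$, compatibly with the action of $G$, and distinct points have distinct orthogonal lines.

For $t\in\mathbb{P}^1(\mathbb{F}_p)$, put $L_t=\{t,t\}^\perp$. Since

$$\langle u,(y_0x-x_0y)^2\rangle=-2u(x_0,y_0),$$

the line $L_t$ consists of the forms having $t$ as a root. The union of these $p+1$ distinct lines is therefore

$$S=G/B\ \sqcup\ G/N.$$

Geometrically, $G/B$ is a conic, the $L_t$ are its tangents, and $G/N'$ is the set of points lying on no tangent.

**Lemma 4.1.** *Let $u\in G/N'$. The pairs $\{s,t\}\in u^\perp\cap G/N$ partition $\mathbb{P}^1(\mathbb{F}_p)$, and the stabiliser of $u$ permutes them transitively.*

*Proof.* Let $t\in\mathbb{P}^1(\mathbb{F}_p)$. As $u\notin L_t$, the point $\{t,t\}$ of $L_t$ is not on $u^\perp$. Hence the lines $u^\perp$ and $L_t$ meet in exactly one point, and that point is in $G/N$. This says that $t$ belongs to exactly one of the pairs.

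For the second claim we may assume $u=x^2-\lambda y^2$. Its stabiliser $N'$ preserves the partition. It is also transitive on $\mathbb{P}^1(\mathbb{F}_p)$, since for $t\in\mathbb{F}_p$ the matrix $\begin{pmatrix}t&\lambda\\1&t\end{pmatrix}\in N'$ sends $\infty$ to $t$. $\square$

**Lemma 4.2.** *Let $e$ be a function on $G/B=\mathbb{P}^1(\mathbb{F}_p)$ with mean $\bar e$, and let $h$ be a function on $G/N$. Then*

$$(\alpha e)(\{s,t\})=\frac{e(s)+e(t)}2-\bar e,\qquad(\beta h)(u)=\frac2{p+1}\sum_{v\in u^\perp\cap G/N}h(v).$$

*Proof.* The $N$-orbit of $\infty$ is $\{\infty,0\}$. The form $xy$ is orthogonal to $x^2-\lambda y^2$, so by Lemma 4.1 its $N'$-orbit is $(x^2-\lambda y^2)^\perp\cap G/N$, which has $\frac{p+1}2$ elements. Now apply (3). $\square$

## 5. THE DESCENT

In this section, we show that a non-zero function and its line sums cannot both vanish on $S$. For $f:\Pi\to\mathbb{Q}$, define

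$$(Rf)(v)=\sum_{u\in v^\perp}f(u).$$

A line has $p+1$ points and two distinct lines share exactly one, so

$$(R^2f)(v)=pf(v)+\sum_{u\in\Pi}f(u).\tag{4}$$

**Proposition 5.1.** *If $f:\Pi\to\mathbb{Q}$ and $Rf$ both vanish on $S$, then $f=0$.*

*Proof.* Let $\Lambda$ be the lattice of functions $f:\Pi\to\mathbb{Z}$ such that $f$ and $Rf$ vanish on $S$. By clearing denominators, it is enough to show that $\Lambda=0$.

Let $f\in\Lambda$, and evaluate (4) at $v=\{\infty,\infty\}$. Both $v$ and the line $v^\perp=L_\infty$ lie in $S$, so $f(v)=(R^2f)(v)=0$. Hence $\sum_uf(u)=0$, and (4) becomes $R^2f=pf$. In particular, $Rf\in\Lambda$.

Represent each point of $\Pi$ by a vector. By Fermat's little theorem, for every $v\in\Pi$,

$$(Rf)(v)\equiv\sum_{u\in\Pi}f(u)\left(1-\langle u,v\rangle^{p-1}\right)\equiv-\sum_{u\in\Pi}f(u)\langle u,v\rangle^{p-1}\pmod p.$$

The right side is a homogeneous polynomial $P$ of degree $p-1$ over $\mathbb{F}_p$ in the three coordinates of $v$. Its restriction to $L_t$ is a binary form of degree $p-1$ which vanishes at all $p+1$ points of $L_t$, and so is zero. Thus $P$ is divisible by the equations of the $p+1$ distinct lines $L_t$, which forces $P=0$.

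It follows that $Rf/p$ takes integer values, and hence lies in $\Lambda$. We have shown that $R\Lambda\subset p\Lambda$. Therefore

$$p\Lambda=R^2\Lambda\subset p^2\Lambda,$$

and $\Lambda=0$. $\square$

## 6. EXACTNESS

In this section, we complete the proof of Theorem 2.

**Proposition 6.1.** *Sequence (2) is exact for the regular representation.*

*Proof.* We use the formulas of Lemma 4.2. Exactness at $V^G$ is clear.

*At $V^B$.* The map $\alpha$ kills the constants. Conversely, suppose $\alpha e=0$. Given $s\ne t$, choose a third point $r$. Then $e(r)+e(s)=2\bar e=e(r)+e(t)$, so $e$ is constant. In particular, $\dim\operatorname{im}\alpha=p$.

*At $V^{N'}$.* Let $f$ be a function on $G/N'$ such that $\sum_uf(u)(\beta h)(u)=0$ for all $h$, and extend $f$ by zero on $S$. Taking for $h$ the indicator function of $v\in G/N$ gives $(Rf)(v)=0$. For $v\in G/B$ we also have $(Rf)(v)=0$, because $v^\perp\subset S$. By Proposition 5.1, $f=0$. Hence $\beta$ is surjective.

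*At $V^N$.* The partition in Lemma 4.1 gives

$$(\beta\alpha e)(u)=\frac1{p+1}\sum_{t\in\mathbb{P}^1(\mathbb{F}_p)}e(t)-\bar e=0,$$

so $\operatorname{im}\alpha\subset\ker\beta$. As $\beta$ is surjective,

$$\dim\ker\beta=\frac{p(p+1)}2-\frac{p(p-1)}2=p=\dim\operatorname{im}\alpha.\qquad\square$$

Theorem 2 now follows from Lemma 3.1. Theorem 1 follows from Theorem 2, since an almost-exact sequence splits up to isogeny over $\mathbb{Q}$ by Poincaré reducibility.

## 7. CONCLUSIONS

The modular interpretation of $X$ played no part. The proof applies unchanged to any smooth projective irreducible curve over $\mathbb{Q}$ with an action of $G$, including those for which $J_G\neq0$.

Chen asks in [3, Section 13] for an explanation of his double coset relations. Identity (4) provides one: the three products in its $G/N\times G/N$ block sort the intersection point of two lines according to whether it lies in $G/B$, $G/N$ or $G/N'$.

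The descent does not determine the orders of the finite homology groups of (1). For that finer question, the explicit eigenvalues of [3] carry information which the present argument does not.

## REFERENCES

[1] A. Blokhuis and G. E. Moorhouse. Some $p$-ranks related to orthogonal spaces. *Journal of Algebraic Combinatorics*, 4:295–316, 1995.

[2] I. Chen. The Jacobians of non-split Cartan modular curves. *Proceedings of the London Mathematical Society*, 77:1–38, 1998.

[3] I. Chen. On relations between Jacobians of certain modular curves. *Journal of Algebra*, 231:414–448, 2000. Statements are cited from the 1998 version, arXiv:math/9809209.

[4] I. Chen and P. Salari Sharif. An explicit correspondence of modular curves. arXiv:1801.04020, 2018.

[5] H. Darmon and L. Merel. Winding quotients and some variants of Fermat's last theorem. *Journal für die Reine und Angewandte Mathematik*, 490:81–100, 1997.

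[6] B. Edixhoven. On a result of Imin Chen. arXiv:alg-geom/9604008, 1996.

[7] E. Kani and M. Rosen. Idempotent relations and factors of Jacobians. *Mathematische Annalen*, 284:307–327, 1989.

[8] L. Merel. Arithmetic of elliptic curves and Diophantine equations. *Journal de Théorie des Nombres de Bordeaux*, 11:173–200, 1999.

[9] M. Rebolledo and C. Wuthrich. A moduli interpretation for the non-split Cartan modular curve. *Glasgow Mathematical Journal*, 60:411–434, 2018. arXiv:1402.3498.

[10] J. Wu. Some $p$-ranks related to a conic in $PG(2,q)$. arXiv:1002.1138, 2010.
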